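\documentclass[a4paper]{amsproc}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand*{\N}{\mathbb{N}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\Adel}{\mathbb{A}}
\newcommand*{\ICL}{\mathcal{C}}
\newcommand*{\MCR}{\mathcal{O}}
\newcommand*{\Hilm}{\mathcal{H}}
\newcommand*{\Sch}{\mathcal{S}}
\newcommand*{\Chars}{\mathcal{X}}
\newcommand*{\modu}{\mathfrak{m}}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\defeq}{\mathrel{:=}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\lcm}{lcm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Simple zeros over global function fields]{Almost all zeros of the Hecke \(L\)-functions of a global function field are simple}
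\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a global function field~\(K\). We prove that a proportion \(1-O(1/\ln d)\) of the zeros of its Hecke \(L\)-functions of conductor degree~\(d\) are simple. There is no condition on the genus or the constant field. The result follows from an explicit bound for the number of multiple zeros of each individual \(L\)-function in terms of the order of the character. As a consequence, Meyer's representation of the idele class group of~\(K\) is unitary, after the usual twist, on a direct summand of density one. For number fields, we answer a question of Meyer by showing that his representation has no quasi-nilpotent part.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Let~\(K\) be a global function field of characteristic~\(p\), with constant field~\(\F_q\), genus~\(g\) and class number~\(h\). Write~\(\ICL_K\) for its idele class group and~\(\ICL^1_K\) for the compact subgroup of classes of norm~\(1\). A non-trivial character~\(\chi\) of~\(\ICL^1_K\) has a finite order \(M=M(\chi)\) and a conductor of some degree \(d=d(\chi)\). Its \(L\)-function is a polynomial \(L(u,\chi)\) of degree \(2g-2+d\) in \(u=q^{-s}\). We let \(\mu(\chi)\) be the number of its multiple zeros, counted with multiplicity.

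Building on work of Alain Connes (\cite{Connes}), Ralf Meyer attaches to every global field a representation~\(\pi_-\) of the idele class group whose spectrum consists of the zeros of all its Hecke \(L\)-functions (\cite{Meyer}). One would like \(\pi_-\otimes\abs{x}^{-1/2}\) to be unitary, with the inner product furnished by Weil's Explicit Formula. Meyer points to two obstacles, zeros off the critical line and multiple zeros. For number fields he also leaves open whether~\(\pi_-\) has a quasi-nilpotent part, which the spectrum would not detect. The first obstacle is absent for function fields by Weil's theorem (\cite{Weil:Courbes}). For \(K=\Q\), see Liu's recent account~\cite{Liu} of the work of Alp\"oge and Sernau, which we do not use. This article is about the other two obstacles, and mainly about multiple zeros.

Our main result, Theorem~\ref{the:individual}, is the inequality
\begin{equation}\label{eq:main}
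  \mu(\chi)\le 6\log_q\Bigl(\frac{2^{\kappa(M)}\,h\,d\,q^{d}}{M}\Bigr)+3g+9
\end{equation}
for every ramified character of every global function field. Here \(\kappa(M)\) is the number of distinct primes dividing~\(M\). We always have \(M\le hq^d\), so that \(\kappa(M)=O(d/\ln d)\) for fixed~\(K\). Hence all but \(o(d)\) zeros of \(L(u,\chi)\) are simple for \emph{each} character of order \(q^{(1-o(1))d}\). A typical character has such a large order. If \(\Chars_d\) denotes the set of all characters of conductor degree~\(d\), then Theorem~\ref{the:average} says that
\[
  \frac{\sum_{\chi\in\Chars_d}\#\{\text{simple zeros of }L(u,\chi)\}}
       {\sum_{\chi\in\Chars_d}\deg L(u,\chi)}
  =1-O_K\Bigl(\frac1{\ln d}\Bigr).
\]
The same holds for the characters whose conductor is any given place of degree~\(d\).

That almost all zeros of the Riemann \(\zeta\)-function are simple is a conjecture of Montgomery. He obtained the proportion~\(2/3\) from pair correlation under the Riemann Hypothesis (\cite{Montgomery}). This method now gives more than \(67\%\) without that hypothesis (\cite{AlpogeFurman,Lamzouri}). Under the Generalized Riemann Hypothesis, Chandee, Lee, Liu and Radziwi\l\l\ reach \(11/12\) on average over primitive Dirichlet characters (\cite{CLLR}), which is the family that corresponds to ours. Over a fixed function field, Bui and Florea prove an analogue of Montgomery's result for quadratic characters (\cite{BuiFlorea}). Such arguments stop short of proportion~\(1\) because the support of the test functions is restricted. Monodromy methods give much more (\cite{KatzSarnak,Kowalski}), but they require \(q\to\infty\) and thus change the field~\(K\). For fixed~\(K\), there are density one results on non-vanishing at the central point for quadratic characters; see Shen~\cite{Shen} and the work of Koymans, Pagano and Shusterman that he extends. Angl\`es has studied simple roots for special powers of the Teichm\"uller character of \(\F_q(T)\) in connection with \(p\)-class groups (\cite{Angles}).

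Our proof is arithmetic and does not use the statistics of the zeros. The idea is clearest if \(g=0\) and the conductor is a single place. Suppose that \(F^2\) divides \(L(u,\chi)\), where~\(F\) has degree~\(m\) and coefficients in the field of values of~\(\chi\). The product~\(X\) of the inverse roots of~\(F\) is a cyclotomic integer with \(X\overline{X}=q^m\). This forces~\(\overline{X}\) to be, in essence, a sum of~\(q^m\) roots of unity. Such a sum cannot vanish modulo~\(p\) at~\(q^m\) consecutive exponents. Therefore, \(\overline X\) is a \(p\)-adic unit for some Galois conjugate of~\(\chi\) that is the \(j\)th power of the Teichm\"uller character with~\(j\) not much larger than~\(q^m\). For this conjugate, \(X^2\) has the same valuation as~\(q^{2m}\). But \(X^2\) divides a Gauss sum, whose valuation is at most about that of~\(q^m\) by Stickelberger's Theorem. Thus~\(m\) must be small.

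The ingredients are classical. Short representations of small cyclotomic integers go back to Cassels and Loxton (\cite{Cassels,Loxton}). The statement about consecutive exponents is the BCH bound of coding theory (\cite{MacWilliamsSloane}). Playing the absolute values of a character sum against its prime factorization is familiar from the theory of difference sets (\cite{Turyn}). Our contribution is to apply them to a repeated factor of an \(L\)-function. Section~\ref{sec:cyclotomic} proves the versions that we need, Section~\ref{sec:single} proves~\eqref{eq:main}, and Section~\ref{sec:typical} averages it.

Section~\ref{sec:representation} returns to the representation~\(\pi_-\). For function fields, we conclude that Weil's Hermitian form is positive definite on a direct summand of density one. For number fields, we show by a separate and more elementary argument that~\(\pi_-\) has no quasi-nilpotent part. Hence, under the Generalized Riemann Hypothesis, multiple zeros are the only obstacle to definiteness. We prove nothing about their frequency over number fields, because our method needs the algebraicity of the numbers~\(q^{-s}\) at the zeros. Nor do we show that \emph{all} zeros of a typical \(L(u,\chi)\) are simple.

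\section{Cyclotomic integers and exponential polynomials}
\label{sec:cyclotomic}

We first show that the Galois conjugates of a small cyclotomic integer are values of an exponential polynomial with few terms. Then we locate a point where such an exponential polynomial has minimal valuation.

Fix a valuation~\(\nu\) on \(\overline{\Q}\subseteq\C\) above~\(p\), normalized by \(\nu(q)=1\). Its residue field is~\(\overline{\F}_p\), and reduction is injective on the roots of unity of order prime to~\(p\). For \(M\ge2\), let~\(\zeta\) be a primitive \(M\)th root of unity. If~\(k\) is prime to~\(M\), let~\(\sigma_k\) be the automorphism of \(\Q(\zeta)\) with \(\sigma_k(\zeta)=\zeta^k\). Put
\[
  \delta\defeq\prod_{\ell\mid M}(1-\zeta^{M/\ell}),
\]
where~\(\ell\) runs through prime numbers. The quotient \(\sigma_k(\delta)/\delta\) is a cyclotomic unit, so that \(\nu(\sigma_k\delta)=\nu(\delta)\). We write \(\N=\{0,1,2,\dots\}\).

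\subsection{Short representations}

\begin{lemma}\label{lem:short}
Let \(Y\in\Z[\zeta]\) be non-zero, suppose that \(\abs{\sigma_kY}^2\le B\) for all~\(k\) prime to~\(M\), and let \(a\defeq\min_k\nu(\sigma_kY)\). There is a function \(z\colon\Z/M\to\Z\) whose support has at most
\[
  4^{\kappa(M)}\,p^2\,B\,q^{-2a}
\]
elements and which satisfies, for all \(k\in\Z\),
\begin{equation}\label{eq:zhat}
  \hat z(k)\defeq\sum_{x\in\Z/M}z(x)\zeta^{kx}=
  \begin{cases}
    \sigma_k(\delta Y)&\text{if }\gcd(k,M)=1,\\
    0&\text{otherwise.}
  \end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let \(b\in\N\) be maximal with \(p^b\le q^a\). Since the Galois group permutes the primes above~\(p\) transitively, \(Y\) belongs to \(p^b\Z[\zeta]\). Choose a polynomial \(y\in p^b\Z[U]\) with \(y(\zeta)=Y\), and define~\(z\) by
\[
  \sum_{x\in\Z/M}z(x)U^x\equiv y(U)\prod_{\ell\mid M}(1-U^{M/\ell})\pmod{U^M-1}.
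\]
Substituting \(U=\zeta^k\) gives~\eqref{eq:zhat}, because the factor for~\(\ell\) vanishes if \(\ell\mid k\). By Parseval's identity,
\[
  \sum_x z(x)^2=\frac1M\sum_{k\in\Z/M}\abs{\hat z(k)}^2\le4^{\kappa(M)}B.
\]
Each non-zero value of~\(z\) is a multiple of \(p^b>q^a/p\). This bounds the size of the support.
\end{proof}

\subsection{Points of minimal valuation}

The next lemma is a valuation theoretic form of the BCH bound in several variables. The bound itself is well known in coding theory, and we include its short proof.

\begin{lemma}\label{lem:BCH}
Let \(t\ge1\) and \(r\ge0\), and consider
\[
  E(w)=\sum_{i=1}^t c_i\,\xi_{i1}^{w_1}\cdots\xi_{ir}^{w_r},\qquad w\in\Z^r,
\]
where \(c_i\in\overline\Q\) and the~\(\xi_{ij}\) are roots of unity of order prime to~\(p\). Then \(\nu\circ E\) attains its minimum over~\(\Z^r\) at some \(w\in\N^r\) with \(\prod_{j=1}^r(w_j+1)\le t\).
\end{lemma}

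\begin{proof}
Collecting terms, we may assume that the tuples \((\xi_{i1},\dots,\xi_{ir})\) are distinct. The case \(E=0\) is trivial. Otherwise we rescale so that \(\min_i\nu(c_i)=0\). Then \(\nu(E(w))\ge0\) for all \(w\in\Z^r\). The reduction of~\(E\) is an expression of the same kind over~\(\overline\F_p\), with distinct tuples and at least one non-zero coefficient. Hence it suffices to prove the following claim: such an expression over a field, with \(t\ge1\) non-zero terms, has a non-zero value at some \(w\in\N^r\) with \(\prod(w_j+1)\le t\).

We use induction on~\(r\). For \(r=0\) there is only one term. For \(r\ge1\), let \(\eta_1,\dots,\eta_s\) be the distinct values of~\(\xi_{ir}\) and write
\[
  E(w',w_r)=\sum_{l=1}^sE_l(w')\,\eta_l^{w_r}.
\]
Some~\(E_l\) has at least one and at most \(t/s\) terms. By induction, \(E_l(w')\ne0\) for some \(w'\in\N^{r-1}\) with \(\prod_{j<r}(w_j+1)\le t/s\). The Vandermonde matrix of \(\eta_1,\dots,\eta_s\) is invertible. Therefore, \(E(w',w_r)\ne0\) for some \(w_r\in\{0,\dots,s-1\}\).
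\end{proof}

\section{Multiple zeros of a single \texorpdfstring{\(L\)}{L}-function}
\label{sec:single}

In this section, we prove~\eqref{eq:main}. Besides the two lemmas above, we need to control the valuation of the leading coefficient of \(L(u,\chi)\) as~\(\chi\) moves through its Galois orbit.

\subsection{Conventions and classical facts}
\label{sec:conventions}

Choose \(\varpi\in\ICL_K\) of norm~\(q^{-1}\), so that \(\ICL_K=\ICL^1_K\times\varpi^\Z\). We extend characters of~\(\ICL^1_K\) to~\(\ICL_K\) by \(\chi(\varpi)=1\). Any other extension only rescales the variable~\(u\) and gives the same value of \(\mu(\chi)\).

For a place~\(v\), let~\(\MCR_v\) be the ring of integers of the completion, let~\(k_v\) be the residue field, and let \(q_v\defeq q^{\deg v}\). We write~\(\chi_v\) for the restriction of~\(\chi\) to~\(\MCR_v^\times\). The conductor of~\(\chi\) is a divisor \(\sum f_v\cdot v\), and \(d=\sum f_v\deg v\). If \(f_v=1\), then~\(\chi_v\) is a non-trivial character of~\(k_v^\times\).

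We use three classical theorems. The first is the Riemann Hypothesis for curves (\cite{Weil:Courbes}; see also~\cite[Chapter~9]{Rosen}). For \(\chi\ne1\), it gives
\begin{equation}\label{eq:RH}
  L(u,\chi)\defeq\prod_{f_v=0}\bigl(1-\chi(v)u^{\deg v}\bigr)^{-1}
  =\prod_{i=1}^{2g-2+d}(1-\alpha_iu),\qquad\abs{\alpha_i}=q^{1/2},
\end{equation}
where \(\chi(v)\) is the value at a uniformizer. If~\(\chi\) has order~\(M\), the Euler product shows that \(L(u,\chi)\in\Z[\zeta][u]\) and \(\sigma_kL(u,\chi)=L(u,\chi^k)\). In particular, the~\(\alpha_i\) are algebraic integers.

The second is the formula for the constant in the functional equation (\cite{Tate}, \cite[Chapter~VII, \S7]{Weil:Basic}). Up to a root of unity,
\begin{equation}\label{eq:constant}
  \Delta(\chi)\defeq\prod_i\alpha_i=q^{g-1}\prod_{f_v>0}\tau_v(\chi).
\end{equation}
The local Gauss sum \(\tau_v(\chi)\) is a cyclotomic integer with \(\abs{\tau_v(\chi)}^2=q_v^{f_v}\). Its complex conjugate is integral as well, so that
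\begin{equation}\label{eq:wild}
  \nu(\tau_v(\chi))\le f_v\deg v.
\end{equation}
If \(f_v=1\), then \(\tau_v(\chi)=\sum_{x\in k_v^\times}\chi_v(x)^{-1}\psi_v(x)\) with a non-trivial additive character~\(\psi_v\) of~\(k_v\).

The third is Stickelberger's Theorem (\cite[Proposition~6.13]{Washington}). Embed~\(k_v\) in the residue field of~\(\nu\), and let \(\theta_v\colon k_v^\times\to\overline\Q{}^\times\) be the Teichm\"uller character that lifts this embedding. It generates the character group of~\(k_v^\times\). If \(\chi_v=\theta_v^j\) with \(0<j<q_v-1\), then
\[
  \nu(\tau_v(\chi))=\nu(p)\cdot\frac{s_p(j)}{p-1},
\]
where \(s_p(j)\) is the sum of the digits of~\(j\) in base~\(p\).

\subsection{Gauss sums of conjugate characters}

\begin{lemma}\label{lem:Stickelberger}
If \(f_v=1\) and \(\chi_v=\theta_v^j\) with \(j\in\N\), then \(\nu(\tau_v(\chi))\le\log_q(j+1)\).
\end{lemma}

\begin{proof}
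We may replace~\(j\) by its least non-negative residue modulo \(q_v-1\). Write \(s_p(j)=n(p-1)+r\) with \(0\le r<p-1\). The smallest number with this digit sum is \((r+1)p^n-1\). Concavity of the logarithm gives \(r/(p-1)\le\log_p(r+1)\). Thus \(s_p(j)/(p-1)\le\log_p(j+1)\). Now multiply by \(\nu(p)=\log_qp\).
\end{proof}

Fix a character~\(\chi\) of order~\(M\) and conductor degree \(d\ge1\), and let~\(T\) be the set of places with \(f_v=1\). The next lemma shows that, for large~\(M\), we can move the characters~\(\chi_v\) for \(v\in T\) almost independently by taking powers of~\(\chi\).

\begin{lemma}\label{lem:independent}
There are positive divisors~\(M_v\) of \(q_v-1\) and integers~\(e_v\), for \(v\in T\), with the following properties:
\begin{enumerate}[(i)]
\item \(\zeta^{e_v}\) has order prime to~\(p\);
\item \(\chi_v^{e_v}=\theta_v^{(q_v-1)/M_v}\), and \(\chi_{v'}^{e_v}=1\) for \(v'\in T\setminus\{v\}\);
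\item \(\prod_{v\in T}M_v\ge M^2\,(hpd)^{-2}\,q^{-d}\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let~\(N_v\) be the order of~\(\chi_v\). For \(v\in T\), it divides \(q_v-1\). Define
\[
  N\defeq\lcm_{v\in T}N_v,\qquad
  N'_v\defeq\lcm_{v'\in T\setminus\{v\}}N_{v'},\qquad
  M_v\defeq\frac{N_v}{\gcd(N_v,N'_v)},
\]
where an empty least common multiple is~\(1\). Let~\(P\) be the largest power of~\(p\) dividing~\(M\). The characters \(\chi_v^{PN'_v}\) and \(\theta_v^{(q_v-1)/M_v}\) both have order~\(M_v\) and lie in a cyclic group. Hence the second is a power of the first, and a suitable multiple~\(e_v\) of~\(PN'_v\) satisfies (i) and~(ii).

Let a prime~\(\ell\) occur in the numbers~\(N_v\), \(v\in T\), with exponents \(a_1\ge a_2\ge\cdots\), padded with zeros. Its exponent in \(\prod M_v\) is \(a_1-a_2\), which is at least \(2a_1-\sum a_i\). With \(d_T\defeq\sum_{v\in T}\deg v\), we obtain
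\begin{equation}\label{eq:Mv}
  \prod_{v\in T}M_v\ge N^2\Big/\prod_{v\in T}N_v\ge N^2q^{-d_T}.
\end{equation}

It remains to compare \(N\) with~\(M\). If \(f_v\ge2\), then~\(N_v\) divides \((q_v-1)p^n\), where~\(p^n\) is the least power of~\(p\) with \(p^n\ge d\). This follows from \((1+x)^{p^n}=1+x^{p^n}\) and \(f_v\le d\). Thus~\(\chi\) becomes unramified when raised to the power \(Np^n\prod_{f_v\ge2}(q_v-1)\). The unramified characters of~\(\ICL^1_K\) form a group of order~\(h\). Since \(p^n\le pd\) and \(\sum_{f_v\ge2}\deg v\le(d-d_T)/2\), we get
\[
  M\le h\cdot N\cdot pd\cdot q^{(d-d_T)/2}.
\]
Together with~\eqref{eq:Mv}, this yields~(iii).
\end{proof}

\subsection{The estimate for a repeated factor}

\begin{theorem}\label{the:individual}
Let~\(K\) be any global function field, and let~\(\chi\) be a character of~\(\ICL^1_K\) of order~\(M\) and conductor degree \(d\ge1\). The number of multiple zeros of \(L(u,\chi)\), counted with multiplicity, satisfies
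\[
  \mu(\chi)\le6\log_q\Bigl(\frac{2^{\kappa(M)}\,h\,d\,q^d}{M}\Bigr)+3g+9.
\]
\end{theorem}

\begin{proof}
Write \(L(u,\chi)=\prod_\alpha(1-\alpha u)^{n_\alpha}\) with distinct~\(\alpha\), and put
\[
  m\defeq\sum_\alpha\lfloor n_\alpha/2\rfloor,\qquad
  X\defeq\prod_\alpha\alpha^{\lfloor n_\alpha/2\rfloor}.
\]
Since \(n\le3\lfloor n/2\rfloor\) for \(n\ge2\), we have \(\mu(\chi)\le3m\). Automorphisms of~\(\overline\Q\) over \(\Q(\zeta)\) permute the numbers~\(\alpha\) and preserve their multiplicities. Hence \(X\in\Z[\zeta]\). Moreover, \(\Delta(\chi)/X^2\) is an algebraic integer. Applying~\(\sigma_k\), we find
\begin{equation}\label{eq:divides}
  2\nu(\sigma_kX)\le\nu(\Delta(\chi^k))\qquad\text{for all \(k\) prime to \(M\).}
\end{equation}

Let \(Y\defeq\overline X\in\Z[\zeta]\). By~\eqref{eq:RH} for the characters~\(\chi^k\), we have \(XY=q^m\) and \(\abs{\sigma_kY}^2=q^m\) for all~\(k\) prime to~\(M\). Let \(a\defeq\min_k\nu(\sigma_kY)\), and let~\(k_0\) attain this minimum. Lemma~\ref{lem:short} provides a function~\(z\) that satisfies~\eqref{eq:zhat} and is supported at~\(t\) points, where
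\begin{equation}\label{eq:t}
  \log_qt\le m-2a+\log_q(4^{\kappa(M)}p^2).
\end{equation}

Next we look for another~\(k\) that attains the minimum and for which the Gauss sums have small valuation. Take \(M_v\) and~\(e_v\) from Lemma~\ref{lem:independent}, and let \(D_v\defeq(q_v-1)/M_v\). For \(v\in T\), write
\[
  \chi_v^{k_0}=\theta_v^{b_v+c_vD_v}\qquad\text{with \(0\le b_v<D_v\) and \(c_v\in\Z\).}
\]
For \(w\in\Z^T\), define
\[
  k(w)\defeq k_0+\sum_{v\in T}e_v(w_v-c_v),\qquad E(w)\defeq\hat z(k(w)).
\]
By Lemma~\ref{lem:independent}(i), \(E\) is an exponential polynomial with~\(t\) terms as in Lemma~\ref{lem:BCH}. At \(w=(c_v)\) it has the finite valuation \(\nu(\delta)+a\). Therefore, there is \(w\in\N^T\) with
\[
  \prod_{v\in T}(w_v+1)\le t,\qquad\nu(E(w))\le\nu(\delta)+a.
\]
Put \(k\defeq k(w)\). Since \(\hat z(k)\ne0\), equation~\eqref{eq:zhat} shows that~\(k\) is prime to~\(M\) and that \(\nu(\sigma_kY)\le a\). Consequently,
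\begin{equation}\label{eq:lower}
  \nu(\sigma_kX)\ge m-a.
\end{equation}

The character~\(\chi^k\) has the same conductor as~\(\chi\). For \(v\in T\), Lemma~\ref{lem:independent}(ii) gives \(\chi_v^k=\theta_v^{j_v}\) with \(j_v\defeq b_v+w_vD_v\). Here \(j_v+1\le(w_v+1)D_v\), so that Lemma~\ref{lem:Stickelberger} implies
\[
  \nu(\tau_v(\chi^k))\le\deg v-\log_qM_v+\log_q(w_v+1).
\]
At the other ramified places we use~\eqref{eq:wild}. Equation~\eqref{eq:constant} now yields
\begin{equation}\label{eq:upper}
  \nu(\Delta(\chi^k))\le g-1+d-\log_q\prod_{v\in T}M_v+\log_qt.
\end{equation}
Combining \eqref{eq:divides}--\eqref{eq:upper}, we get
\[
  2m-2a\le g-1+d-\log_q\prod_{v\in T}M_v+m-2a+\log_q(4^{\kappa(M)}p^2).
\]
The terms with~\(a\) cancel. Lemma~\ref{lem:independent}(iii) and \(p\le q\) give
\[
  m\le2\log_q\Bigl(\frac{2^{\kappa(M)}\,h\,d\,q^d}{M}\Bigr)+g+3.
\]
The assertion follows from \(\mu(\chi)\le3m\).
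\end{proof}

The dependence on the order cannot be removed. Even exponential growth of~\(M\) in~\(d\) does not imply \(\mu(\chi)=o(d)\). To see this, let~\(S_3\) act on \(K=\F_q(x)\) by \(x\mapsto1/x\) and \(x\mapsto1-x\), and let~\(K_0\) be the fixed field. Take a character~\(\chi_0\) of~\(\ICL^1_{K_0}\) of order \((q^n-1)/(q-1)\) whose conductor is a place of large degree~\(n\). Its composition~\(\chi\) with the norm map has \(d=6n\) and \(M=q^{d/6+O(1)}\). If~\(\rho\) is the irreducible two-dimensional representation of~\(S_3\), then \(L(u,\chi)\) is divisible, up to rescaling~\(u\), by \(L(u,\rho\otimes\chi_0)^2\). Hence \(\mu(\chi)\ge2d/3-O(1)\).

\section{The order of a typical character}
\label{sec:typical}

To average Theorem~\ref{the:individual}, we show that the order of a character is usually close to the norm of its conductor. In this section, implied constants may depend on~\(K\), and \(d\ge2\).

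\subsection{Counting characters}

For an effective divisor \(\modu=\sum m_v\cdot v\), let~\(G_\modu\) be the group of characters of~\(\ICL^1_K\) whose conductor is at most~\(\modu\). Let \(U_\modu\) be the product of the unit groups of the rings \(\MCR_v\) modulo the \(m_v\)th power of the maximal ideal. For \(\modu\ne0\), the dual of~\(G_\modu\) is an extension of the group of divisor classes of degree~\(0\) by \(U_\modu/\F_q^\times\). Thus
\begin{equation}\label{eq:ray}
  \#G_0=h,\qquad\#G_\modu=\frac{h\cdot\#U_\modu}{q-1}\le hq^{\deg\modu}\quad\text{for \(\modu\ne0\).}
\end{equation}

\begin{lemma}\label{lem:count}
There is \(c_K>0\) with \(\#\Chars_d\sim c_Kq^{2d}\) for \(d\to\infty\).
\end{lemma}

\begin{proof}
Let \(Z(u)\defeq\sum_\modu u^{\deg\modu}\) be the \(\zeta\)-function of~\(K\). Comparing Euler products gives \(\sum_\modu\#U_\modu\,u^{\deg\modu}=Z(qu)/Z(u)\). Sorting the elements of~\(G_\modu\) by their conductor and using~\eqref{eq:ray}, we obtain
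\[
  \sum_{n\ge0}\#\Chars_n\,u^n=\frac{h}{(q-1)Z(u)}\Bigl(\frac{Z(qu)}{Z(u)}+q-2\Bigr).
\]
In the disk \(\abs u<q^{-1}\), the only singularity of the right hand side is a simple pole at \(u=q^{-2}\).
\end{proof}

\begin{lemma}\label{lem:order}
For an effective divisor~\(\modu\) of degree~\(d\), let
\[
  R(\modu)\defeq\sum_{m_v>0}\bigl(1+(m_v-1)\deg v\bigr)
  +\sum_{\substack{v\ne v'\\m_v,m_{v'}>0}}\gcd(\deg v,\deg v').
\]
The function \(\chi\mapsto\log_q(hq^d/M(\chi))\) is non-negative on~\(G_\modu\), and its mean is at most \(R(\modu)+O(\ln d)\). Moreover,
\[
  \sum_{\deg\modu=d}R(\modu)=O\bigl(q^d(\ln d)^3\bigr).
\]
\end{lemma}

\begin{proof}
Non-negativity follows from~\eqref{eq:ray}. Let~\(\lambda\) be the exponent of~\(G_\modu\), and let~\(\ell^n\) be a prime power dividing~\(\lambda\). The image of \(\chi\mapsto\chi^{\lambda/\ell^n}\) contains an element of order~\(\ell^n\). Hence the proportion of characters with \(\ell^n\mid\lambda/M(\chi)\) is at most~\(\ell^{-n}\). The mean of \(\ln(\lambda/M(\chi))\) is therefore at most
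\[
  \sum_{\ell\mid\lambda}\frac{\ln\ell}{\ell-1}
  \le\sum_{\ell\le d}\frac{\ln\ell}{\ell-1}+\frac{\ln\lambda}{d}=O(\ln d).
\]
Since \(U_\modu/\F_q^\times\) embeds in the dual of~\(G_\modu\), we have \((q-1)\lambda\ge\lcm_{m_v>0}(q_v-1)\). A least common multiple is at least the product of the numbers divided by the product of their pairwise greatest common divisors. Furthermore, \(q_v-1\ge q^{\deg v-1}\) and \(\gcd(q^i-1,q^j-1)=q^{\gcd(i,j)}-1\). Thus \(d-\log_q\lambda\le R(\modu)+1\). This proves the estimate for the mean.

There are \(O(q^n)\) effective divisors and \(O(q^n/n)\) places of degree~\(n\). In particular, \(O(q^{d-\deg\mathfrak a})\) divisors~\(\modu\) of degree~\(d\) satisfy \(\modu\ge\mathfrak a\) for a given effective divisor~\(\mathfrak a\). Hence \(q^{-d}\sum R(\modu)\) is bounded by a constant multiple of
\[
  \sum_{i\le d}\frac1i+\sum_v\sum_{n\ge2}\frac{\deg v}{q_v^n}
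  +\sum_{i,j\le d}\frac{\gcd(i,j)}{ij}.
\]
The middle sum converges. The last one is at most \(\sum_{n\le d}n^{-1}(1+\ln d)^2\), as we see by sorting the terms according to \(n=\gcd(i,j)\).
\end{proof}

\subsection{The proportion of simple zeros}

\begin{theorem}\label{the:average}
Let~\(K\) be a global function field and let \(d\to\infty\). The mean of \(\mu(\chi)\) over \(\chi\in\Chars_d\) is \(O(d/\ln d)\). Thus a proportion \(1-O(1/\ln d)\) of the zeros of these \(L\)-functions are simple. The same holds for the set of characters of conductor~\(v\), uniformly for all places~\(v\) of degree~\(d\).
\end{theorem}

\begin{proof}
Since \(M(\chi)\le hq^d\), we have \(\kappa(M(\chi))=O(d/\ln d)\). Theorem~\ref{the:individual} becomes
\[
  \mu(\chi)\le6\log_q\bigl(hq^d/M(\chi)\bigr)+O(d/\ln d).
\]
The set~\(\Chars_d\) is contained in the union of the groups~\(G_\modu\) with \(\deg\modu=d\). By Lemma~\ref{lem:order} and~\eqref{eq:ray}, the sum of \(\log_q(hq^d/M(\chi))\) over~\(\Chars_d\) is \(O(q^{2d}(\ln d)^3)\). Its mean is \(O((\ln d)^3)\) by Lemma~\ref{lem:count}. This gives the first assertion, and the second follows because each of the \(L\)-functions has \(2g-2+d\) zeros.

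If \(\modu=v\), then \(R(\modu)=1\), and all but~\(h\) elements of~\(G_\modu\) have conductor~\(v\). So Lemma~\ref{lem:order} also gives the last assertion.
\end{proof}

\section{Consequences for the global difference representation}
\label{sec:representation}

Now let~\(K\) be an arbitrary global field. We recall the negative part~\(\pi_-\) of Meyer's global difference representation from \cite[Section~5]{Meyer}. For a function field, let~\(\Hilm_-\) be the space of locally constant functions on~\(\ICL_K\) with compact support. For a number field, let it be the space of functions~\(f\) such that \(f\abs x^\alpha\) is a Bruhat--Schwartz function on~\(\ICL_K\) for all \(\alpha\in\R\). The functions
\[
  \Sigma\varphi(x)\defeq\sum_{y\in K^\times}\varphi(yx),
  \qquad\varphi\in\Sch(\Adel_K),\quad\varphi(0)=\int_{\Adel_K}\varphi=0,
\]
form a closed, translation invariant convolution ideal \(I\subseteq\Hilm_-\). It is denoted \(\Hilm_+\cap\Hilm_-\) in~\cite{Meyer}; see Sections 5.3--5.6 there. The representation~\(\pi_-\) is the action of~\(\ICL_K\) by translations on \(V\defeq\Hilm_-/I\).

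For a quasi-character~\(\omega\), put \(\hat f(\omega)\defeq\int f(x)\omega(x)\,d^\times x\). The transform of \(\Sigma\varphi\) is Tate's zeta integral of~\(\varphi\). Let~\(L_K\) be the complete \(L\)-function, viewed as a function of~\(\omega\), and let \(n(\omega)\) be the order of a zero~\(\omega\) of~\(L_K\). \emph{Weil's Hermitian form} on~\(V\) is
\begin{equation}\label{eq:Weil}
  \langle f_1,f_2\rangle\defeq\sum_{L_K(\omega)=0}n(\omega)\,
  \hat f_1(\omega)\,\overline{\hat f_2(\abs x\,\overline\omega^{\,-1})}.
\end{equation}
It is invariant under \(\pi_-\otimes\abs x^{-1/2}\). On the critical line, \(\abs x\,\overline\omega^{\,-1}=\omega\).

The following remark serves for both kinds of fields. Suppose that \(\omega(c)\ne1\) for some idele~\(c\) of norm~\(1\), and let \(\varphi\in\Sch(\Adel_K)\) be arbitrary. Then \(\varphi(x)-\varphi(c^{-1}x)\) satisfies the two vanishing conditions above, and its zeta integral at \(\omega\abs x^s\) is \(1-\omega(c)\) times that of~\(\varphi\). So these conditions do not restrict the zeta integrals on the component of~\(\omega\).

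\subsection{Unitarity for function fields}

Let~\(K\) be a function field. The Fourier--Laplace transform identifies~\(\Hilm_-\) with the direct sum of copies of \(\C[u,u^{-1}]\), one for each character~\(\chi\) of~\(\ICL^1_K\). For \(\chi\ne1\), Tate's zeta integrals on this component are exactly the multiples of \(L(u,\chi)\). The corresponding summand of~\(V\) is therefore
\begin{equation}\label{eq:cyclic}
  V_\chi\cong\C[u,u^{-1}]\big/\bigl(L(u,\chi)\bigr),
\end{equation}
and~\(\varpi\) acts by multiplication with~\(u\). In particular, every multiple zero produces a non-trivial Jordan block.

\begin{corollary}\label{cor:unitary}
For \(d\ge1\), the representation \(V_d\defeq\bigoplus_{\chi\in\Chars_d}V_\chi\) has an invariant orthogonal direct summand~\(V_d'\) on which Weil's form is positive definite and \(\pi_-\otimes\abs x^{-1/2}\) is unitary, such that
\[
  \dim V'_d/\dim V_d=1-O_K(1/\ln d)\qquad\text{for \(d\to\infty\).}
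\]
\end{corollary}

\begin{proof}
Decompose~\eqref{eq:cyclic} according to the distinct zeros, using the Chinese Remainder Theorem. Let~\(V'_d\) be the sum of the lines that belong to simple zeros. All zeros lie on the critical line by~\eqref{eq:RH}. Hence~\eqref{eq:Weil} shows that the summands for different zeros are orthogonal and that the form is positive on each of these lines. Theorem~\ref{the:average} gives the dimension of~\(V'_d\).
\end{proof}

\subsection{The quasi-nilpotent part for number fields}

For number fields, the summands~\(V_\chi\) are infinite dimensional and need not a priori be determined by their spectrum. In \cite[Section~2.5]{Meyer}, Meyer defines closed subspaces \(N_0\subseteq V_0\subseteq V\) such that \(N_0\) and \(V/V_0\) are quasi-nilpotent. The subspace~\(V_0\) is the closed span of the generalized eigenvectors, and~\(N_0\) is the annihilator of the generalized eigenvectors of the contragredient of~\(V_0\). We show that both quasi-nilpotent pieces vanish. The proof is a division argument of a type that is standard in the theory of mean-periodic functions. Burnol has proved related completeness theorems for the zeros of the Riemann \(\zeta\)-function in Sonine spaces (\cite{Burnol}).

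\begin{theorem}\label{the:synthesis}
Let~\(K\) be a number field.
\begin{enumerate}[(1)]
\item A function \(f\in\Hilm_-\) belongs to~\(I\) if and only if~\(\hat f\) vanishes to order at least \(n(\omega)\) at each zero~\(\omega\) of~\(L_K\).
\item The finite dimensional subrepresentations span a dense subspace of~\(V\).
\end{enumerate}
Thus \(N_0=0\) and \(V_0=V\).
\end{theorem}

\begin{proof}
Write \(\ICL_K=\ICL^1_K\times\R^\times_+\). The space~\(\Hilm_-\) is a union of Fr\'echet spaces on which the compact group~\(\ICL^1_K\) acts continuously. So each element lies in the closed span of its isotypical components. Since~\(I\) is closed and invariant, we may work with one character~\(\chi\) of~\(\ICL^1_K\), extended trivially to~\(\R^\times_+\). The map \(f\mapsto\hat f(\chi\abs x^s)\) identifies the corresponding component of~\(\Hilm_-\) with the Fr\'echet algebra~\(A\) of entire functions~\(F\) such that
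\[
  \sup_{\abs{\RE s}\le k}(1+\abs s)^k\abs{F(s)}<\infty\qquad\text{for all \(k\in\N\).}
\]
The component of~\(I\) becomes a closed ideal \(I_\chi\subseteq A\).

Let \(\Lambda(s)\defeq L_K(\chi\abs x^s)\), multiplied by \(s(s-1)\) if \(\chi=1\). This is an entire function of order~\(1\) with zeros in \(0\le\RE s\le1\). By Tate's theory, every zeta integral is \(L_K(\chi\abs x^s)\) times an entire function, and \(L_K(\chi\abs x^s)\) is itself a zeta integral. The first fact gives the ``only if'' part of~(1). The second gives \(\Lambda\in I_\chi\). For \(\chi\ne1\), this uses the remark after~\eqref{eq:Weil}. For \(\chi=1\), let~\(D\) be the generator of the action of~\(\R^\times_+\) that multiplies zeta integrals by~\(s\). Then \(D(D-1)\varphi\) satisfies both vanishing conditions for every~\(\varphi\).

We need two lower bounds for~\(\Lambda\). The Euler product, Stirling's formula and the functional equation show that \(1/\Lambda\) grows at most exponentially on the strips \(2\le\RE s\le k\) and \(-k\le\RE s\le-1\). By Hadamard's minimum modulus theorem (\cite[\S8.71]{Titchmarsh}), \(\abs{\Lambda(s)}\ge\exp(-\abs s^{3/2})\) for large~\(\abs s\) outside a union of disks whose radii have a finite sum. Choose \(T_n\to\infty\) so that the lines \(\IM s=\pm T_n\) avoid these disks. Let~\(Q_n\) be the rectangle \(-1\le\RE s\le2\), \(\abs{\IM s}\le T_n\).

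For \(F\in A\) and \(\epsilon>0\), put
\[
  F_\epsilon(s)\defeq e^{\epsilon s^2}F(s),\qquad G\defeq F_\epsilon/\Lambda.
\]
Then \(F_\epsilon\to F\) in~\(A\) for \(\epsilon\searrow0\). The function~\(G\) decays faster than any power of~\(\abs s\) on the strips above and on the horizontal sides of the rectangles~\(Q_n\). If~\(F\) satisfies the vanishing condition in~(1), then~\(G\) is entire. The maximum principle for \(s^kG(s)\) on~\(Q_n\) shows \(G\in A\). Thus \(F_\epsilon=\Lambda G\in I_\chi\), and hence \(F\in I_\chi\). This proves~(1).

Now let \(F\in A\) be arbitrary, and let~\(P_n\) be the sum of the principal parts of~\(G\) in~\(Q_n\). Then \(\Lambda P_n\) is a linear combination of functions \(\Lambda(s)/(s-\rho)^j\), where~\(\rho\) is a zero of~\(\Lambda\) of order at least \(j\ge1\). By~(1), these functions for a fixed~\(\rho\) span a finite dimensional subrepresentation of \(A/I_\chi\). Consider
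\[
  E_z(s)\defeq\frac{\Lambda(s)-\Lambda(z)e^{(s-z)^2}}{s-z}.
\]
The map \(z\mapsto E_z\) is holomorphic with values in~\(A\). It is bounded for \(-1\le\RE z\le2\): the numerator is bounded in~\(A\) because \(\Lambda\in A\), and the maximum principle controls the division where \(\abs{s-z}\le1\). Since \(\Lambda G\) is entire, the residue of \(G(z)E_z\) at a zero~\(\rho\) is~\(\Lambda\) times the principal part of~\(G\) at~\(\rho\). Therefore,
\[
  \Lambda P_n=\frac1{2\pi\mathrm i}\int_{\partial Q_n}G(z)E_z\,dz.
\]
By the decay of~\(G\), this converges in~\(A\) to some function~\(F^\ast\). The difference \(F_\epsilon-\Lambda P_n=\Lambda\cdot(G-P_n)\) vanishes to the required order at the zeros in~\(Q_n\). Hence \(F_\epsilon-F^\ast\) does so at all zeros, and it belongs to~\(I_\chi\) by~(1). Letting \(\epsilon\searrow0\), we obtain~(2).

Assertion~(2) means that \(V_0=V\). The derivatives of~\(\hat f\) at~\(\omega\) of order less than \(n(\omega)\) are generalized eigenvectors of the contragredient representation. They separate the points of~\(V\) by~(1). Thus \(N_0=0\).
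\end{proof}

\begin{corollary}
Let~\(K\) be a number field for which all zeros of~\(L_K\) lie on the critical line. Then Weil's form is positive definite on~\(V\) if and only if all zeros of~\(L_K\) are simple.
\end{corollary}

\begin{proof}
By~\eqref{eq:Weil}, the form is positive semi-definite, and \(\langle f,f\rangle=0\) exactly if~\(\hat f\) vanishes at every zero. If all zeros are simple, this implies \(f\in I\) by Theorem~\ref{the:synthesis}. If~\(\rho\) is a multiple zero on some component, then \(\Lambda(s)/(s-\rho)\) vanishes at every zero on that component and does not belong to~\(I_\chi\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AlpogeFurman} L.~Alp\"oge and R.~Furman, \emph{More than two thirds of the zeta zeros are simple and on the critical line}, arXiv:2608.13637.

\bibitem{Angles} B.~Angl\`es, \emph{On \(L\)-functions of cyclotomic function fields}, arXiv:math/0502130.

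\bibitem{BuiFlorea} H.~M. Bui and A.~Florea, \emph{Zeros of quadratic Dirichlet \(L\)-functions in the hyperelliptic ensemble}, arXiv:1605.07092.

\bibitem{Burnol} J.-F. Burnol, \emph{Two complete and minimal systems associated with the zeros of the Riemann zeta function}, arXiv:math/0203120.

\bibitem{Cassels} J.~W.~S. Cassels, \emph{On a conjecture of R.~M. Robinson about sums of roots of unity}, J. Reine Angew. Math. \textbf{238} (1969), 112--131.

\bibitem{CLLR} V.~Chandee, Y.~Lee, S.-C. Liu and M.~Radziwi\l\l, \emph{Simple zeros of primitive Dirichlet \(L\)-functions and the asymptotic large sieve}, arXiv:1211.6725.

\bibitem{Connes} A.~Connes, \emph{Trace formula in noncommutative geometry and the zeros of the Riemann zeta function}, Selecta Math. (N.S.) \textbf{5} (1999), 29--106.

\bibitem{KatzSarnak} N.~M. Katz and P.~Sarnak, \emph{Random matrices, Frobenius eigenvalues, and monodromy}, Amer. Math. Soc., 1999.

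\bibitem{Kowalski} E.~Kowalski, \emph{The large sieve, monodromy, and zeta functions of algebraic curves, 2: independence of the zeros}, Int. Math. Res. Not. (2008).

\bibitem{Lamzouri} Y.~Lamzouri, \emph{A new proof that more than \(2/3\) of the zeros of the Riemann zeta function are simple and on the critical line}, arXiv:2609.02882.

\bibitem{Liu} B.~Liu, \emph{On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet \(L\)-functions}, arXiv:2611.38136.

\bibitem{Loxton} J.~H. Loxton, \emph{On the maximum modulus of cyclotomic integers}, Acta Arith. \textbf{22} (1972), 69--85.

\bibitem{MacWilliamsSloane} F.~J. MacWilliams and N.~J.~A. Sloane, \emph{The theory of error-correcting codes}, North-Holland, 1977.

\bibitem{Meyer} R.~Meyer, \emph{On a representation of the idele class group related to primes and zeros of \(L\)-functions}, Duke Math. J. \textbf{127} (2005), 519--595.

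\bibitem{Montgomery} H.~L. Montgomery, \emph{The pair correlation of zeros of the zeta function}, Proc. Sympos. Pure Math. \textbf{24} (1973), 181--193.

\bibitem{Rosen} M.~Rosen, \emph{Number theory in function fields}, Springer, 2002.

\bibitem{Shen} J.~Shen, \emph{Chowla's nonvanishing conjecture over global function fields of odd characteristic}, arXiv:2612.34089.

\bibitem{Tate} J.~T. Tate, \emph{Fourier analysis in number fields and Hecke's zeta-functions}, in: Algebraic number theory (J.~W.~S. Cassels and A.~Fr\"ohlich, eds.), 1967, 305--347.

\bibitem{Titchmarsh} E.~C. Titchmarsh, \emph{The theory of functions}, 2nd ed., Oxford University Press, 1939.

\bibitem{Turyn} R.~J. Turyn, \emph{Character sums and difference sets}, Pacific J. Math. \textbf{15} (1965), 319--346.

\bibitem{Washington} L.~C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.

\bibitem{Weil:Courbes} A.~Weil, \emph{Sur les courbes alg\'ebriques et les vari\'et\'es qui s'en d\'eduisent}, Hermann, 1948.

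\bibitem{Weil:Basic} A.~Weil, \emph{Basic number theory}, 3rd ed., Springer, 1974.

\end{thebibliography}

\end{document}
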